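\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Flat Dorfman connections and integrable splittings of Courant algebroids}
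\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Jotz Lean, linear splittings of the Courant algebroid $TE\oplus T^*E$ over a vector bundle $E$ correspond to Dorfman connections, and integrable splittings correspond to flat ones. We determine when a flat Dorfman connection exists. This happens exactly when $E$ is the adjoint bundle of a principal bundle and, in contrast with ordinary connections, it always happens when the rank is large.

The largest rank $r(n)$ of a vector bundle over an $n$-manifold that has no flat Dorfman connection is $\frac58n^2+O(n^{1+\epsilon})$ for every $\epsilon>0$. This estimate is false for $\epsilon=0$, and $r(n)=(n-1)(5n+1)/8$ for infinitely many $n$. The same threshold governs the existence of integrable splittings for all VB-Courant algebroids with surjective core-anchor.
\end{abstract}
\maketitle
\tableofcontents

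\section{Introduction}
The subject of this paper is the existence of Dorfman connections without curvature. Consider first the classical situation. A linear connection on a vector bundle $q_E\colon E\to M$ is a linear complement to the vertical bundle $T^{q_E}E$ in $TE$, and it is flat when this complement is involutive. Connections always exist, but flat ones often do not. A single non-zero real Pontryagin class excludes them, however large the rank of $E$ may be.

Jotz Lean \cite{JL18} found the corresponding picture for the Courant algebroid $TE\oplus T^*E$. Her main theorem identifies the linear complements $L_\Delta$ to $T^{q_E}E\oplus(T^{q_E}E)^\circ$ with the \textbf{Dorfman connections}
\[\Delta\colon\Gamma(TM\oplus E^*)\times\Gamma(E\oplus T^*M)\to\Gamma(E\oplus T^*M).\]
She shows that the horizontal lifts satisfy
\begin{equation}\label{bracket}
\lb\sigma^\Delta(q_1),\sigma^\Delta(q_2)\rb=\sigma^\Delta\lb q_1,q_2\rb_\Delta-\widetilde{R_\Delta(q_1,q_2)(\cdot,0)},
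\end{equation}
where $\lb\cdot\,,\cdot\rb_\Delta$ is the bracket dual to $\Delta$ and $R_\Delta$ is the curvature. The correspondence extends to all VB-Courant algebroids \cite{LB,JL19}. In that generality a splitting can always be chosen Lagrangian, and what remains of the curvature is the ternary bracket of a Lie $2$-algebroid.

\medskip
We ask whether the splitting can be chosen so that the last term of \eqref{bracket} disappears. Our first result, Theorem~\ref{criterion}, says that this is possible if and only if $E$ is the adjoint bundle of some principal bundle.

Our main result, Theorem~\ref{main}, says that this condition holds automatically in high rank, and it locates the threshold. Let $r(n)$ be the largest rank of a vector bundle over an $n$-dimensional manifold that has no flat Dorfman connection. We prove that $r(n)\le n^2$, and that
\[r(n)=\tfrac58n^2+O_\epsilon(n^{1+\epsilon})\qquad\text{for every }\epsilon>0.\]
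The error term cannot be replaced by $O(n)$. The reason is arithmetic: the lower order terms depend on the prime divisors of integers related to $n$. We do not compute $r(n)$ for every $n$, but we obtain the exact value
\[r(n)=\frac{(n-1)(5n+1)}8\]
in infinitely many dimensions, among them all large $n=2^e+1$.

The constant is $\frac58=\frac12+\frac18$. We build flat Dorfman connections from two orthogonal Lie algebras, of dimensions close to $n^2/2$ and $n^2/8$. The first takes care of the prime $2$, and the second of the odd primes that the first one misses. Conversely, we construct bundles over closed manifolds for which two simple factors of these sizes cannot be avoided.

As an application, Theorem~\ref{VB} strengthens ``Lagrangian'' to ``Dirac'' in the splitting theorem for VB-Courant algebroids, provided that the core-anchor is surjective and the rank exceeds $r(n)$.

\medskip
Let us mention the closest earlier work. The equivalence of Dirac splittings with Lie algebroid structures on $TM\oplus E^*$ is \cite[Corollary 4.11]{JL18}. Dirac complements to the vertical of a fibration are known as coupling Dirac structures \cite{Va,Wade}, and their construction from principal bundles is in \cite{Wade,BF}. Mackenzie's obstruction theory \cite[Chapter 7]{Ma} decides whether a transitive Lie algebroid exists once its Lie algebra bundle and a coupling are prescribed; here only the underlying vector bundle is given. The general existence problem for Dirac complements is studied by Ariel, Rubio and Zambon \cite{ARZ}, who give obstructions. Mart\'inez-Sandoval \cite{MS} gives obstructions to tangent bundles of spheres being adjoint bundles. We know of no earlier proof that $r(n)$ is finite.

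\subsubsection*{Outline of the paper}
Section~\ref{prelim} lists the results that we quote. Section~\ref{sec_crit} proves the existence criterion, and Section~\ref{sec_main} the main theorem. Section~\ref{sec_VB} treats VB-Courant algebroids. The most technical step of the lower bound is in Appendix~\ref{appA}, and two arithmetic lemmas are in Appendix~\ref{appB}.

\subsubsection*{Notation and conventions}
The base $M$ is a connected smooth manifold of positive dimension, not necessarily compact or orientable. Vector bundles are real unless stated otherwise. Lie groups may be disconnected, and $\ad(P)=P\times_G\g$ is the adjoint bundle of a principal $G$-bundle $P$. A map is \textbf{$h$-connected} if it is bijective on $\pi_i$ for $i<h$ and surjective on $\pi_h$.

\section{Preliminaries}\label{prelim}

\subsection{Dorfman connections}
A \textbf{dull bracket} on a vector bundle $Q$ with anchor $\rho\colon Q\to TM$ is an $\R$-bilinear bracket on $\Gamma(Q)$ that satisfies the Leibniz rule in both arguments and is sent by $\rho$ to the bracket of vector fields. Its Jacobiator is
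\[\Jac(q_1,q_2,q_3)=\lb\lb q_1,q_2\rb,q_3\rb+\lb q_2,\lb q_1,q_3\rb\rb-\lb q_1,\lb q_2,q_3\rb\rb.\]
Take $Q=TM\oplus E^*$ and $\rho=\pr_{TM}$. A \textbf{Dorfman connection for $E$} is the map $\Delta\colon\Gamma(Q)\times\Gamma(Q^*)\to\Gamma(Q^*)$ dual to such a bracket:
\[\langle\Delta_q\tau,q'\rangle=\rho(q)\langle\tau,q'\rangle-\langle\tau,\lb q,q'\rb_\Delta\rangle.\]
Its curvature $R_\Delta(q_1,q_2)=[\Delta_{q_1},\Delta_{q_2}]-\Delta_{\lb q_1,q_2\rb_\Delta}$ satisfies
\[\langle R_\Delta(q_1,q_2)\tau,q_3\rangle=\langle\tau,\Jac(q_1,q_2,q_3)\rangle.\]
In particular $R_\Delta(q_1,q_2)$ vanishes on $T^*M$. We call $\Delta$ \textbf{flat} if $R_\Delta=0$.

\begin{theorem}[{\cite[Theorems 4.1, 4.5 and 4.9]{JL18}}]\label{JL}
There is a bijection $\Delta\mapsto L_\Delta$ from Dorfman connections for $E$ to linear complements of $T^{q_E}E\oplus(T^{q_E}E)^\circ$ in $TE\oplus T^*E$. The complement $L_\Delta$ is Lagrangian if and only if $\lb\cdot\,,\cdot\rb_\Delta$ is skew-symmetric. It is spanned by horizontal lifts $\sigma^\Delta(q)$, $q\in\Gamma(Q)$. These satisfy \eqref{bracket}, whose last term is the vertical section defined by the curvature.
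\end{theorem}

\subsection{Real K-theory}\label{Ktheory}
Let $X$ be a connected CW complex of dimension at most $n$. Every class in $\KO(X)=[X,BO]$ is the reduced class of a bundle of any prescribed rank $\ge n$, and stably isomorphic bundles of equal rank $>n$ are isomorphic \cite{Hu}.

Let $F_j$ be the kernel of the restriction of $KO(X)$ to the $(j-1)$-skeleton. Then $F_1=\KO(X)$, the subgroup $F_2$ consists of the orientable classes, $F_{n+1}=0$, and $F_1F_j\subseteq F_{j+1}$. The exterior square satisfies $\lambda^2(x+u)=\lambda^2x+xu+\lambda^2u$. Hence, if $U$ has rank $a$ and reduced class $x$, then $\Lambda^2U$ has reduced class $\lambda^2x+ax$.

\begin{lemma}\label{lambda}
Let $j\ge2$. Set $c_j=-2^{2i-1}$ if $j=4i$, and $c_j=0$ if $4\nmid j$. Then $\lambda^2u\equiv c_ju\pmod{F_{j+1}}$ for all $u\in F_j$. If $4\nmid j$, then $2F_j\subseteq F_{j+1}$.
\end{lemma}
\begin{proof}
On the $j$-skeleton, $u$ is pulled back from a wedge of $j$-spheres, so we may take $X=S^j$. On $\KO(S^{4i})\cong\Z$, products vanish and the Adams operation $\psi^2u=u^2-2\lambda^2u$ is multiplication by $2^{2i}$. This gives $c_{4i}$.

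The other non-zero groups are $\Z/2$, for $j\equiv1,2\pmod8$. For $j>2$ the generator is pulled back from $S^{8\lfloor j/8\rfloor}$, where $\lambda^2$ is multiplication by an even number. For $j=2$ the generator $u$ is the class of an oriented plane bundle, whose exterior square is trivial, so $\lambda^2u=-2u=0$.
\end{proof}
The same computation gives $\lambda^2=-2^{2i-1}$ on the reduced complex K-theory of $S^{4i}$.

\subsection{Compact Lie groups}
Write $I^i(X)$ for the quotient of $H^i(X;\F_2)$ by the decomposable classes, and set
\[J=\{i\ge4\mid i-1\text{ is not a power of }2\}.\]
We need three standard facts about a compact, simply connected, simple Lie group $K$; see \cite{MT} for background.

\begin{enumerate}
\item[(G1)] We have $H^*(B\Spin;\F_2)=\F_2[w_i\mid i\in J]$. The ring $H^*(B\Spin(N);\F_2)$ is generated by the $w_i$ and one class whose degree is a power of $2$ \cite{Qu}. The spaces $BSU(N)$ and $BSp(N)$ have no odd cohomology. The classifying spaces of the five exceptional groups have finitely generated cohomology rings \cite{Ve}. We can therefore \emph{fix an odd number $i_0\in J$} such that $I^{i_0}(BK)\ne0$ only for $K=\Spin(N)$, in which case $w_{i_0}$ spans this space.

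\item[(G2)] The group $\pi_{4j}(BK)$ is infinite if and only if $K$ has a basic invariant polynomial of degree $2j$. For $j\ge16$, this forces $K$ to be $\Spin(N)$ with $N\ge2j+1$, or $Sp(N/2)$ or $SU(N)$ with $N\ge2j$. In particular $\dim K\ge j(2j+1)$.

\item[(G3)] For large $N$, the defining representation $\C^N$ is the only non-trivial irreducible complex representation of $\Spin(N)$, or of $Sp(N/2)$, of dimension less than $\binom N2-1$.
\end{enumerate}

\section{Flat Dorfman connections: a criterion and examples}\label{sec_crit}
We first note that flatness includes skew-symmetry. This parallels Gualtieri's observation on involutive subbundles of exact Courant algebroids \cite{Gu}.

\begin{lemma}\label{flat}
For a Dorfman connection $\Delta$, the following are equivalent:
\begin{enumerate}
\item $\Gamma(L_\Delta)$ is closed under the Courant--Dorfman bracket;
\item $\Delta$ is flat;
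\item $(TM\oplus E^*,\pr_{TM},\lb\cdot\,,\cdot\rb_\Delta)$ is a Lie algebroid;
\item $L_\Delta$ is a Dirac structure.
\end{enumerate}
\end{lemma}
\begin{proof}
Theorem~\ref{JL} gives (3)$\Rightarrow$(4)$\Rightarrow$(1)$\Rightarrow$(2). Assume (2), and consider the tensor $S(q_1,q_2)=\lb q_1,q_2\rb_\Delta+\lb q_2,q_1\rb_\Delta$. Then
\[\lb S(q_1,q_2),q_3\rb_\Delta=\Jac(q_1,q_2,q_3)+\Jac(q_2,q_1,q_3)=0.\]
Replacing $q_1$ by $fq_1$ yields $\rho(q_3)(f)\,S(q_1,q_2)=0$ for all $f$ and $q_3$. As $\dim M>0$, we get $S=0$.
\end{proof}
We call the splitting \textbf{integrable} when these conditions hold.

\begin{theorem}\label{criterion}
A vector bundle $E$ has a flat Dorfman connection if and only if $E\cong\ad(P)$, as a vector bundle, for some principal bundle $P$ over $M$.
\end{theorem}
The Lie algebroid of a flat Dorfman connection need not be integrable. The proof replaces it by an integrable one on the same vector bundle.
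\begin{proof}
Note that $E\cong E^*$. If $E^*\cong\ad(P)$, then a principal connection identifies the Atiyah algebroid of $P$ with $TM\oplus E^*$, and Lemma~\ref{flat} applies.

Conversely, let $Q=TM\oplus E^*$ be a Lie algebroid with anchor $\pr_{TM}$, and let $d$ be the rank of $E$. The fibres of $E^*$ are Lie algebras. Parallel transport for the connection $\nabla_X=\lb(X,0),\cdot\rb$ preserves their brackets, so their centres form a subbundle $Z$. The map $q\mapsto\lb q,\cdot\rb$ is a Lie algebroid morphism from $Q$ to the Atiyah algebroid of the frame bundle of $E^*$, and its kernel is $Z$.

A transitive subalgebroid of an Atiyah algebroid integrates to a connected reduction of the principal bundle \cite[Chapter 6]{Ma}. So there are a Lie subgroup $H\subseteq GL_d(\R)$, not necessarily closed, and a connected principal $H$-bundle $P$ of frames, such that $TP/H\cong Q/Z$. In particular $E^*/Z\cong\ad(P)$. Since $\lb\Gamma(Q),\Gamma(Z)\rb\subseteq\Gamma(Z)$, all frames in $P$ identify $Z$ with one and the same $H$-invariant subspace $Z_0\subseteq\R^d$. Hence
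\[E^*\cong(E^*/Z)\oplus Z\cong P\times_H(\mathfrak h\oplus Z_0),\]
which is the adjoint bundle of the extension of $P$ to the group $H\ltimes Z_0$.
\end{proof}

\begin{example}\label{ex}
For every vector bundle $U$, the bundle $\Lambda^2U$ is the adjoint bundle of the orthonormal frames of $U$. This covers every line bundle $\Lambda$, because $\Lambda\cong\Lambda^2(\Lambda\oplus\R)$. Direct sums and pullbacks of adjoint bundles are again adjoint bundles.
\end{example}

\begin{example}\label{exS2}
A compact connected subgroup of a two-dimensional Lie group acts trivially on the Lie algebra. So an adjoint bundle of rank $2$ over a simply connected manifold is trivial, and $TS^2$ has no flat Dorfman connection.
\end{example}

\section{Integrable splittings of \texorpdfstring{$TE\oplus T^*E$}{TE+T*E}}\label{sec_main}
For $n\ge2$, let $r(n)$ be the supremum of the ranks of those vector bundles over $n$-dimensional manifolds that have no flat Dorfman connection. By Theorem~\ref{criterion}, a bundle over $M$ has one if and only if its pullback to $M\times S^1$ does. Thus $r$ is non-decreasing, and $r(n)\ge2$ by Example~\ref{exS2}.

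\begin{theorem}\label{main}
The numbers $r(n)$ have the following properties.
\begin{enumerate}
\item $r(n)\le n^2$ for all $n\ge2$.
\item For every $\epsilon>0$,
\[\tfrac58n^2-O(n)\le r(n)\le\tfrac58n^2+O_\epsilon(n^{1+\epsilon}).\]
\item Let $n=4k+1$ with $k$ sufficiently large. Then
\[r(n)\ge\frac{(n-1)(5n+1)}8=10k^2+3k.\]
Equality holds if $2$ has even order modulo every odd prime divisor of $k$, for instance if $k$ is a power of $2$.
\item $\limsup_{n\to\infty}\bigl(r(n)-\frac58n^2\bigr)/n=+\infty$.
\end{enumerate}
The lower bounds are realised by bundles over closed manifolds.
\end{theorem}

\subsection{Construction of flat Dorfman connections}
\begin{definition}
A pair $(a,b)$ of positive integers is \textbf{admissible} if $a$ is odd and $\gcd(a-2^{2i-1},\,b-2^{2i-1})=1$ for all $i\ge1$.
\end{definition}

\begin{proposition}\label{upper}
Let $n\ge2$, and let $(a,b)$ be admissible with $a\ge n$ and $b\ge2\lfloor n/4\rfloor+1$. Every vector bundle $E$ of rank greater than $\binom a2+\binom b2$ over an $n$-manifold has the form
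\[E\cong\Lambda^2U_1\oplus\Lambda^2U_2\oplus\det E\oplus\R^s\]
with $U_1$ of rank $a$ and $U_2$ of rank $b$. Consequently $r(n)\le\binom a2+\binom b2$.
\end{proposition}

The next lemma is what allows $b$ to be as small as about $n/2$.
\begin{lemma}\label{compress}
For each $k\ge0$ there is an $e\ge0$ with the following property. If $\dim X\le4k+3$ and $y\in F_2$, then $2^ey$ is the reduced class of a bundle of rank $2k+1$.
\end{lemma}
\begin{proof}
For $k=0$, Lemma~\ref{lambda} gives $4F_2\subseteq F_4=0$. Let $k\ge1$. The fibre $SO/SO(2k+1)$ of $BSO(2k+1)\to BSO$ is simply connected and of finite type. Its cohomology over $\Z[\frac12]$ is an exterior algebra on generators of degrees $4k+3,4k+7,\dots$. So its homotopy groups $\pi_j$ are finite $2$-groups for $j\le4k+2$. Consider the Moore--Postnikov tower of this map,
\[\dots\to B_j\to B_{j-1}\to\dots\to B_1=BSO,\]
in which $B_j\to B_{j-1}$ is a principal fibration with fibre $K(\pi_j,j)$.

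Let $\theta\colon BSO\to BSO$ represent $y\mapsto2y$. It sends the total Stiefel--Whitney class to its square, so $\theta^*$ is nilpotent on $H^i(BSO;\F_2)$ for each $i>0$. By the long exact coefficient sequence and induction on $|\pi|$, it is nilpotent on $H^i(BSO;\pi)$ for every finite abelian $2$-group $\pi$.

Suppose that a power of $\theta$ lifts to $B_{j-1}$. The obstruction to lifting it further lies in $H^{j+1}(BSO;\pi_j)$, and so it vanishes after we precompose with another power of $\theta$. By induction, some $\theta^e$ lifts to $B_{4k+2}$. The fibre of $BSO(2k+1)\to B_{4k+2}$ is $(4k+2)$-connected, so every map $X\to B_{4k+2}$ lifts to $BSO(2k+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Triangulate the base, and take $e$ from Lemma~\ref{compress} for $k=\lfloor n/4\rfloor$. We claim that the map
\[\Phi\colon F_2\times2^eF_2\to F_2,\qquad\Phi(x,y)=\lambda^2x+ax+\lambda^2y+by\]
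is surjective. For $j\ge2$ and $u,v\in F_j$, Lemma~\ref{lambda} and the inclusion $F_1F_j\subseteq F_{j+1}$ give
\[\Phi(x+u,y+2^ev)\equiv\Phi(x,y)+(a+c_j)u+2^e(b+c_j)v\pmod{F_{j+1}}.\]
The integer $a+c_j$ is odd. If $4\nmid j$, it acts as the identity on $F_j/F_{j+1}$. If $4\mid j$, it is coprime to $2^e(b+c_j)$ by admissibility. In both cases the last two terms take all values in $F_j/F_{j+1}$. Thus, for $z\in F_2$, a solution of $\Phi(x,y)\equiv z$ modulo $F_j$ can be corrected to a solution modulo $F_{j+1}$. Starting from $(0,0)$ and using $F_{n+1}=0$, we obtain the claim.

Let $z\in F_2$ be the difference of the reduced classes of $E$ and $\det E$, and solve $\Phi(x,y)=z$. Represent $x$ by a bundle $U_1$ of rank $a$. By Lemma~\ref{compress}, we can represent $y$ by a bundle $U_2$ of rank $b$. Then $E$ is stably isomorphic to $\Lambda^2U_1\oplus\Lambda^2U_2\oplus\det E\oplus\R^s$, where $s\ge0$ is chosen to make the ranks equal. This rank exceeds $\binom a2\ge a\ge n$, so the two bundles are isomorphic. By Example~\ref{ex} and Theorem~\ref{criterion}, $E$ has a flat Dorfman connection.
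\end{proof}

\subsection{Bundles without flat Dorfman connections}\label{testbundles}
We use surgery below the middle dimension in the following form (\cite[Theorem 1.2]{Wall}, see also \cite{Kr}). Let $B\to BO$ be a fibration, where $B$ is connected and has finite skeleta up to homotopy. Take a closed $2h$-manifold with a lift of its stable normal bundle to $B$. Then finitely many surgeries on spheres of dimension less than $h$, compatible with the lift, make the map to $B$ $h$-connected.

Let $k$ be large, and let $B=B\Spin\times B\Spin$, mapped to $BO$ by the second projection. Consider
\[Y=S^{4k}\sqcup\bigsqcup_{0\le q<4^k}Y_q,\qquad Y_q=\mathbb HP^k.\]
We map $Y$ to $B$ as follows. The second component classifies the stable normal bundle. The first component is a generator of $\pi_{4k}(B\Spin)$ on the sphere. On $Y_q$ it classifies $q$ times the tautological quaternionic line bundle, seen as a real bundle.

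Apply the surgery theorem with $h=2k$. Let $Y'$ be the result and $W$ the trace of the surgeries. Then $W$ is a compact manifold of dimension $4k+1$ with boundary $Y\sqcup Y'$, and the map on $Y$ extends to
\[f=(\xi,\nu)\colon W\to B.\]
Since $W$ arises from $Y'\times[0,1]$ by attaching handles of index greater than $2k$, the map $f$ is $2k$-connected. In particular $W$ is $3$-connected. Moreover
\begin{equation}\label{onto}
\xi_*\colon\pi_{4j}(W)\to\pi_{4j}(BO)\cong\Z\quad\text{is onto for }1\le j\le k/2\text{ and for }j=k.
\end{equation}
For $j\le k/2$ this follows from the connectivity of $f$, and for $j=k$ from the sphere in $Y$.

Let $M$ be the double of $W$. It is a closed manifold of dimension $4k+1$ that retracts onto $W$. As $\partial W$ is disconnected, $M$ carries a non-trivial line bundle $\Lambda$, which is necessarily trivial on $W$. For $d\ge4k+1$, let $E_d\to M$ be a bundle of rank $d$ whose reduced class is the pullback of $\xi$ plus $\Lambda-1$. It is not orientable, and its restriction to $W$ has reduced class $\xi$.

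\medskip
\emph{For the rest of this subsection, assume that $E_d$ has a flat Dorfman connection.} Then $E_d\cong\ad(P)$ for a principal $G$-bundle $P$. Let $K_0$ be a maximal compact subgroup of the identity component of $G$, and let $K$ be the universal cover of $[K_0,K_0]$. The map $BK\to BG$ is the $2$-connected cover, so $P|_W$ is induced from a principal $K$-bundle. The group $K$ is a product of compact, simply connected, simple groups $K_\alpha$. As a representation of $K$,
\[\g=\mathfrak k\oplus V,\qquad\text{so that}\quad d=\sum_\alpha\dim K_\alpha+\dim V.\]

\begin{proposition}\label{bigspin}
If $k$ is large, then one of the factors of $K$ is $K_1=\Spin(N)$ with $N\ge4k$, and the class $w_{i_0}(\g|_{K_1})\in H^{i_0}(BK_1;\F_2)$ is indecomposable.
\end{proposition}
Appendix~\ref{appA} contains the proof. We use this proposition to find a second large factor.

\begin{proposition}\label{twofactors}
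Fix $C\ge3$. Assume that $d\le10k^2+Ck$ and that $k$ is large in terms of $C$.
\begin{enumerate}
\item $V|_{K_1}$ is the sum of $m$ copies of $\R^N$ and a trivial representation, and $N+m$ is odd.
\item Another factor of $K$ is $K_2=\Spin(N')$ with $N'\ge2k+1$, or $K_2=Sp(N'/2)$ with $N'\ge2k$.
\item There are integers $0\le s,t\le C'$ with $s$ odd, and a sign $\delta=\pm1$, such that for every integer $j\in[k/4,k/2]$ the numbers
\begin{equation}\label{pair}
4k+s-2^{2j-1}\qquad\text{and}\qquad2k+t-\delta\,2^{2j-1}
\end{equation}
have no common odd prime divisor. Here $C'$ depends only on $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\dim V\le d-\binom{4k}2<\binom N2-1$, so (G3) gives the form of $V|_{K_1}$. Modulo decomposable symmetric polynomials in $t_1,\dots,t_N$,
\[\sum_{\beta<\gamma}(t_\beta+t_\gamma)^i\equiv(N-2^{i-1})\sum_\beta t_\beta^i\qquad(1\le i\le N).\]
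By Newton's identities, the same factor relates the $i$-th elementary symmetric functions, over $\Z$. The splitting principle then gives $w_{i_0}(\Lambda^2\R^N)=Nw_{i_0}$ in $I^{i_0}(BK_1)$. Hence $w_{i_0}(\g|_{K_1})=(N+m)w_{i_0}$ in this space, and $N+m$ is odd by Proposition~\ref{bigspin}.

(2) The map $\xi_*$ in \eqref{onto} factors through
\begin{equation}\label{sum}
\bigoplus_\alpha\pi_{4j}(BK_\alpha)\to\pi_{4j}(BO)\cong\Z,
\end{equation}
whose components are induced by the representations $\g|_{K_\alpha}$. By (1) and Lemma~\ref{lambda}, the image of $\pi_{4j}(BK_1)$ lies in $(N+m-2^{2j-1})\Z$. For $j=k$ this is a proper subgroup, since $N+m\le d$ is much smaller than $2^{2k-1}$. So $\pi_{4k}(BK_2)$ is infinite for some other factor $K_2$, and (G2) applies. The unitary case is excluded because $\binom{4k}2+4k^2-1>d$.

(3) We have $\dim K_1\ge8k^2-2k$ and $\dim K_2\ge2k^2+k$, which leaves at most $(C+1)k$ further dimensions. Hence $N-4k$, $N'-2k$ and $m$ are bounded in terms of $C$. Also, $V$ and all remaining factors have dimension at most $(C+1)k$. By (G3), the complexification of $V|_{K_2}$ is the sum of $m'$ copies of $\C^{N'}$ and a trivial representation, with $m'$ bounded in terms of $C$. Set $s=N+m-4k$ and $t=N'+m'-2k$.

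Let $k/4\le j\le k/2$. By (G2), the remaining factors contribute nothing to \eqref{sum}. The complexified adjoint representation of $K_2$ is $\Lambda^2\C^{N'}$ in the spin case, where we set $\delta=1$. It is $S^2\C^{N'}$ in the symplectic case, where we set $\delta=-1$.

Take a $K_2$-bundle over $S^{4j}$ whose associated $\C^{N'}$-bundle has reduced class $y$. As $y^2=0$, the bundle associated with $\g\otimes\C$ has reduced class
\[\delta\lambda^2y+(N'+m')y=(2k+t-\delta\,2^{2j-1})y.\]
Complexification embeds $\KO(S^{4j})$ in $\widetilde K(S^{4j})$ with index $1$ or $2$. So an odd prime dividing both numbers \eqref{pair} would divide every element of the image of \eqref{sum}. This contradicts \eqref{onto}.
\end{proof}

\begin{corollary}\label{lower}
If $k$ is large, then $d>10k^2+3k$.
\end{corollary}
\begin{proof}
Suppose that $d\le10k^2+3k$. By Proposition~\ref{twofactors}, either $N\ge4k+1$, or $N=4k$ and $m\ge1$. Therefore
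\[d\ge\binom N2+mN+\dim K_2\ge\binom{4k+1}2+k(2k+1)=10k^2+3k,\]
and equality holds throughout. So $\mathfrak k=\mathfrak{so}(N)\oplus\mathfrak k_2$, with $\mathfrak k_2$ of type $B_k$ or $C_k$. Furthermore, either $N=4k+1$ and $V=0$, or $N=4k$ and $V=\R^N$.

Maximal compact subgroups of a connected Lie group are conjugate, so every component of $G$ contains an element $g$ normalising $K_0$. Then $\Ad_g$ preserves both simple ideals of $\mathfrak k$. On $\mathfrak k_2$ it is inner, and so has determinant $1$. On $\mathfrak{so}(N)$ it is conjugation by some $h\in O(N)$, with determinant $(\det h)^{N-1}$.

If $N$ is odd, we get $\det\Ad_g=1$. If $N=4k$, Schur's lemma shows that $\Ad_g$ acts on $\g/\mathfrak k=\R^N$ as $ch$ for a real number $c\ne0$. Then $\det\Ad_g=(c\det h)^N>0$. In both cases $E_d\cong\ad(P)$ is orientable, a contradiction.
\end{proof}

\subsection{The rank threshold}
\begin{proof}[Proof of Theorem~\ref{main}]
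(1) Apply Proposition~\ref{upper} with $\{a,b\}=\{n,n+1\}$ and $a$ odd. This pair is admissible, and $\binom n2+\binom{n+1}2=n^2$.

(3) By Corollary~\ref{lower}, the bundle $E_d$ has no flat Dorfman connection for $d=10k^2+3k$. For the equality, take $(a,b)=(4k+1,2k+1)$. A common prime divisor $p$ of $a-2^{2i-1}$ and $b-2^{2i-1}$ is odd, divides $k$, and satisfies $2^{2i-1}\equiv1\pmod p$. The hypothesis on $k$ excludes this. So the pair is admissible, and Proposition~\ref{upper} gives $r(4k+1)\le10k^2+3k$.

(2) The lower bound follows from (3) and the monotonicity of $r$. The upper bound follows from Proposition~\ref{upper}, applied to the pairs given by Lemma~\ref{sieve}.

(4) Fix an integer $C\ge3$, and take $C'$ from Proposition~\ref{twofactors}. By Lemma~\ref{CRT}, conclusion (3) of that proposition fails for infinitely many $k$. For these $k$, once they are large, $E_d$ has no flat Dorfman connection when $d=10k^2+Ck$. Thus $r(4k+1)\ge10k^2+Ck$ infinitely often, for every $C$.
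\end{proof}

\section{Application: splittings of VB-Courant algebroids}\label{sec_VB}
Let $(\mathbb E;E,Q;M)$ be a VB-Courant algebroid, that is, a double vector bundle with a linear Courant algebroid structure on $\mathbb E\to E$. Its core is $Q^*$, and the anchor restricts on the cores to the \textbf{core-anchor} $\partial\colon Q^*\to E$. We write $\partial^t\colon E^*\to Q$ for the dual map.

We use the following facts from \cite{LB,JL19}; the signs depend on conventions and play no role. Lagrangian linear splittings exist, and they form an affine space over $\Omega^2(Q,E^*)$. Each one defines a skew-symmetric dull bracket on $Q$, for an anchor $\rho_Q$ that does not depend on the splitting, and a curvature form $\omega\in\Omega^3(Q,E^*)$. These satisfy
\[\rho_Q\circ\partial^t=0,\qquad\lb\Gamma(Q),\partial^t\Gamma(E^*)\rb\subseteq\partial^t\Gamma(E^*),\qquad\Jac=\pm\partial^t\circ\omega.\]
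The image of the splitting is a Dirac structure if and only if $\omega=0$. Changing the splitting by $\phi\in\Omega^2(Q,E^*)$ changes the bracket by $\pm\partial^t\circ\phi$.

\begin{theorem}\label{VB}
Let $(\mathbb E;E,Q;M)$ be a VB-Courant algebroid with surjective core-anchor, and let $n=\dim M\ge2$. If $E$ has rank greater than $r(n)$, then $\mathbb E$ has a linear splitting whose image is a Dirac structure. The bound $r(n)$ is optimal for every $n$.
\end{theorem}
\begin{proof}
Choose a Lagrangian splitting. Since $\partial^t$ is injective, $A=Q/\partial^t(E^*)$ is a vector bundle, and the identities above make it a Lie algebroid. By the rank assumption and Lemma~\ref{flat}, there is a transitive Lie algebroid $T$ whose anchor has kernel $E^*$. The fibre product $A\times_{TM}T$ is a Lie algebroid that maps onto $A$ with kernel $E^*$. Identify it with $Q$ as an extension of vector bundles.

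We now have two skew-symmetric dull brackets on $Q$. They have the same anchor and induce the same bracket on $A$. Their difference is therefore $\partial^t\circ\phi$ for some $\phi\in\Omega^2(Q,E^*)$, and so the Lie bracket belongs to another Lagrangian splitting. The curvature of that splitting satisfies $\partial^t\circ\omega=0$, hence $\omega=0$.

The bound is optimal because the core-anchor $\pr_E$ of $TE\oplus T^*E$ is surjective.
\end{proof}

\begin{remark}
Some hypothesis on $\partial$ is needed. Over a point, take $Q=\mathfrak{so}(3)$ acting trivially on $E$, with $\partial=0$ and $\omega\ne0$. A change of splitting alters $\omega$ by a Chevalley--Eilenberg coboundary, and these vanish in degree three. So no splitting is integrable, whatever the dimension of $E$.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{bigspin}}\label{appA}
We keep the notation of \S\ref{testbundles}, and we assume that $2k-3\ge i_0$ and $2^{k-2}>4k$. The map $f$ only controls $W$ below the middle dimension. We first find a spin factor using low degrees, and then reach degree $4k$ through the K-theory of real projective spaces.

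Since $f^*$ is bijective in degrees less than $2k$, (G1) describes $I^i(W)$ for $0<i<2k$. It has the basis $w_i(\xi),w_i(\nu)$ if $i\in J$, and it vanishes otherwise.

By the K\"unneth formula, $I^{i_0}(BK)=\bigoplus_\alpha I^{i_0}(BK_\alpha)$. The class $w_{i_0}(\g)$ has the components $w_{i_0}(\g|_{K_\alpha})$, and it pulls back to $w_{i_0}(\xi)$. So the pullback of some component, say that of $K_1$, has a non-zero $w_{i_0}(\xi)$-coordinate. By (G1), $K_1=\Spin(N)$ and $w_{i_0}(\g|_{K_1})=w_{i_0}\ne0$ in $I^{i_0}(BK_1)$. It remains to prove that $N\ge4k$.

Let $U\to W$ be the spin bundle of rank $N$ associated with this factor. For $i\in J$ with $i<2k$, write
\[w_i(U)=\varepsilon_iw_i(\xi)+\varepsilon_i'w_i(\nu)\quad\text{in }I^i(W).\]
We have just seen that $\varepsilon_{i_0}=1$.

\begin{lemma}\label{eps}
We have $\varepsilon_i=1$ for all $i\in J$ with $i\le2k-3$.
\end{lemma}
\begin{proof}
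Steenrod squares act on indecomposables, where Wu's formula reads $Sq^jw_i=\binom{i-1}jw_{i+j}$. So $\varepsilon_i=\varepsilon_{i+j}$ whenever $i,i+j\in J$, $i+j<2k$ and $\binom{i-1}j$ is odd.

Let $s\ge2$. Taking $i=2^s$ shows that $\varepsilon$ is constant on the block $J\cap[2^s,2^{s+1})$, as far as it is defined. Taking $i=2^s+2$ and $j=2^s$ shows that it has the same value on the next block, provided that $2^{s+1}+2<2k$. This links all blocks that meet $[4,2k-3]$.
\end{proof}

\begin{lemma}\label{lift}
Let $l=2k-4$. Every map $\R P^l\to B$ lifts, up to homotopy, through $g=(U,\nu)\colon W\to B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{eps}, $g^*$ is onto on indecomposables in degrees at most $2k-3$. Hence it is onto on mod $2$ cohomology in these degrees. It is then bijective there, as source and target have the same finite dimension.

Regard $g$ as an inclusion. For $i\le2k-3$ we get $H_i(B,W;\F_2)=0$, so the finitely generated group $H_i(B,W;\Z)$ is finite of odd order. Both spaces are $2$-connected. By Serre's relative Hurewicz theorem, $\pi_i(B,W)$ is an odd torsion group for $i\le2k-3$. The obstructions to a lift lie in the groups $H^i(\R P^l;\pi_i(B,W))$, $1\le i\le l$, with constant coefficients. These groups vanish because $l$ is even.
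\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{bigspin}]
Write $x$ for the reduced class of the tautological line bundle on a real projective space. By Adams \cite[Theorem 7.4]{Ad}, $x$ generates $\KO$ of every real projective space, and on $\R P^l$ its order is a power of $2$ between $2^{l/2}$ and $2^l$. The classes with $w_1=w_2=0$ are the multiples of $4x$.

A map $\R P^l\to B\Spin$ is determined up to homotopy by its class in $\KO$. Indeed, $BSO$ is a factor of $BO$, and in the exact sequence of groups
\[[\R P^l,SO]\to H^1(\R P^l;\F_2)\to[\R P^l,B\Spin]\to[\R P^l,BSO]\]
the first arrow is onto, by the reflection map $\R P^l\to SO$.

Let $\iota_q\colon\R P^{4k}\to Y_q\subseteq W$ be the restriction of the projection $\R P^{4k+3}\to\mathbb HP^k$. It pulls the quaternionic line bundle back to four copies of the real one. So $f\circ\iota_q=(4qx,\nu_0)$, where $\nu_0$ does not depend on $q$.

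By Lemma~\ref{lift}, there is a map $h\colon\R P^l\to W$ such that
\[g\circ h\simeq(-4x,\nu_0|_{\R P^l}).\]
The class $h^*\xi$ is spin, so it equals $4qx$ for some $0\le q<4^k$. Then $f\circ h\simeq f\circ\iota_q|_{\R P^l}$. Since $f$ is $2k$-connected and $l<2k$, it follows that $h\simeq\iota_q|_{\R P^l}$.

Write the reduced class of $\iota_q^*U$ as $cx$, with $c\in\Z$. It restricts to $-4x$ on $\R P^l$, so $c\equiv-4\pmod{2^{k-2}}$. Let $z$ generate $H^1(\R P^{4k};\F_2)$. As $2^{k-2}>4k$, we obtain
\[w(\iota_q^*U)=(1+z)^c=(1+z)^{-4}=1+z^4+z^8+\dots+z^{4k}.\]
Thus $w_{4k}(U)\ne0$, and $N\ge4k$.
\end{proof}

\section{Admissible pairs}\label{appB}
The first lemma adapts Linnik's method for the least quadratic non-residue. It uses the large sieve inequality \cite[Chapter 7]{IK}
\[\sum_{q\le n}\ \sum_{\substack{\chi\bmod q\\\text{primitive}}}\Bigl|\sum_{m\le L}\alpha_m\chi(m)\Bigr|^2\le(L+n^2)\sum_{m\le L}|\alpha_m|^2.\]

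\begin{lemma}\label{sieve}
Let $\epsilon>0$. For all large $n$ there is an admissible pair $(a,b)$ with $n\le a\le n+n^\epsilon$ and $n/2+1\le b\le n/2+n^\epsilon$.
\end{lemma}
\begin{proof}
We look for a pair $(2D+s,D+s)$ with $s$ odd. A common prime divisor $p$ of $2D+s-2^{2i-1}$ and $D+s-2^{2i-1}$ is odd, divides $D$, and satisfies $2s\equiv4^i\pmod p$. So the pair is admissible if
\begin{equation}\label{nonres}
\Bigl(\frac{2s}p\Bigr)\ne1\quad\text{for all odd primes }p\mid D.
\end{equation}
Fix an integer $\ell\ge3$ with $2/\ell<\epsilon$, and set $T=\lceil n^{2/\ell}\rceil$. It suffices to achieve \eqref{nonres} with $D\in[n/2,n/2+T)$ and $s\in\mathcal S=\{1,3,\dots,2T-1\}$. For large $n$, these $D$ are at most $n$.

For odd squarefree $q>1$, the Jacobi symbol $(\frac\cdot q)$ is a primitive character modulo $q$. Set $S(q)=\sum_{s\in\mathcal S}(\frac sq)$. Any $q$ consecutive terms of this sum cancel, so $|S(q)|<q$. Further,
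\[S(q)^\ell=\sum_{m\le(2T)^\ell}\alpha_m\Bigl(\frac mq\Bigr),\]
where $\alpha_m$ counts the factorisations of $m$ into $\ell$ elements of $\mathcal S$. We have $\sum\alpha_m=T^\ell$, and $\alpha_m\le n^{o(1)}$ by the divisor bound. The large sieve gives
\[\sum_q|S(q)|^{2\ell}\le T^{2\ell}n^{o(1)},\]
where $q$ runs through the odd squarefree numbers in $(1,n]$.

Call such a $q$ \emph{bad} if $|S(q)|>T^{1-1/(4\ell)}$. There are at most $T^{1/2}n^{o(1)}$ bad numbers. Each of them exceeds $T^{3/4}$, and so divides at most $T^{1/4}+1$ of the $T$ candidates for $D$. For large $n$, some candidate $D$ therefore has no bad divisor. It has at most $n^{o(1)}$ divisors, so expanding the product below gives
\[\sum_{s\in\mathcal S}\ \prod_{\substack{p\mid D\\p\text{ odd}}}\Bigl(1-\Bigl(\frac{2s}p\Bigr)\Bigr)\ge T-T^{1-1/(4\ell)}n^{o(1)}>0.\]
Any $s$ with a non-zero summand satisfies \eqref{nonres}.
\end{proof}

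The second lemma goes in the opposite direction. Its first step is an elementary case of P\'olya's theorem on prime divisors of linear recurrences.

\begin{lemma}\label{CRT}
For every $C'$ there are infinitely many $k$ with the following property. For all integers $0\le s,t\le C'$ with $s$ odd, and for $\delta=\pm1$, there is an integer $j\in[k/4,k/2]$ such that the numbers \eqref{pair} have a common odd prime divisor.
\end{lemma}
\begin{proof}
Fix a triple $\tau=(s,t,\delta)$, and consider the odd integers
\[z_j=(1-2\delta)2^{2j-1}-(s-2t),\qquad j\ge1.\]
Infinitely many primes divide some $z_j$. Otherwise, let $\Pi$ be the product of these primes, and let $\varphi$ be Euler's function. For $j\equiv1$ modulo $\varphi(\Pi|z_1|)$ we have $z_j\equiv z_1\pmod{\Pi z_1}$. So $z_j/z_1$ is an integer coprime to $\Pi$, and hence equals $\pm1$. This is impossible, since $|z_j|\to\infty$.

We can thus choose distinct odd primes $p_\tau$, one for each of the finitely many triples, and indices $j_\tau$ with $p_\tau\mid z_{j_\tau}$. By the Chinese remainder theorem, infinitely many $k$ satisfy
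\[2k+t\equiv\delta\,2^{2j_\tau-1}\pmod{p_\tau}\quad\text{for all }\tau.\]
For these $k$ we also have
\[4k+s=2(2k+t)+(s-2t)\equiv2^{2j_\tau-1}\pmod{p_\tau}.\]
Once $k$ is large, $[k/4,k/2]$ contains an integer $j\equiv j_\tau\pmod{p_\tau-1}$. For this $j$, the prime $p_\tau$ divides both numbers \eqref{pair}.
\end{proof}

\end{document}
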